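\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\title[Fourth Order Gradient Flows with Measure Data]
{Nonlinear Fourth Order Gradient Flows\\ with Measure Data of Optimal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf R}
\newcommand{\Rd}{{\mathbf R^d}}
\newcommand{\D}{\mathrm D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathbb I}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfN}{\mathsf N}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\mom}{\mathfrak m_2}
\newcommand{\Dil}[1]{\mathfrak d_{#1}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

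\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We solve the Cauchy problem with measure data for the equations
\[
\partial_tu+\dv\big(u\,\D[u^{\alpha-1}\Delta u^\alpha]\big)=0\quad\text{on }\Rd,
\qquad \alpha>\max\{0,\tfrac12-\tfrac1d\},
\]
which include the quantum drift diffusion and a thin film equation. Every finite non-negative measure generates a global entropy solution, and every such solution approaches the Barenblatt solution in $L^1$. No moment or entropy condition is needed. The mass of the datum in a ball of radius $R$ may grow like $R^{d+4/(2\alpha-1)}$ if $\alpha>1/2$, and like $\exp(KR^{4/3})$ if $\alpha=1/2$. Both rates are optimal for local bounds, and slower growth gives global solutions. If $\alpha<1/2$, the initial traces are exactly the non-negative Radon measures; here the case $d=2$, $\alpha\le1/(9+4\sqrt3)$ is left out.
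\end{abstract}
\maketitle

\section{Introduction and Main Results}

We study non-negative solutions of the Cauchy problem
\begin{equation}\label{eq.main}
\partial_tu=-\dv\big(u\,\D[u^{\alpha-1}\Delta u^\alpha]\big)+\lambda\dv(xu),\qquad u(0)=\mu_0,
\end{equation}
where $\lambda\ge0$ and $\mu_0$ is a non-negative Radon measure on $\Rd$, $d\ge1$. Throughout,
\begin{equation}\label{eq.range}
\alpha>\max\{0,\tfrac12-\tfrac1d\},\qquad
m:=\alpha+\tfrac12,\quad n:=2\alpha-1,\quad \delta:=nd+2>0,\quad\gamma:=\delta+2 .
\end{equation}
This family was introduced by Denzler and McCann \cite{DM}. It consists of the gradient flows, in the $L^2$-Wasserstein metric $W_2$, of the information functionals
\[
F_\lambda(u)=\frac1{2\alpha}\int|\D u^\alpha|^2+\frac\lambda2\mom(u),\qquad\mom(u):=\int|x|^2u .
\]
For $1/2\le\alpha\le1$, Matthes, McCann and Savar\'e \cite[Theorems 1.1 and 1.2]{MMS} constructed global weak solutions from initial densities with finite mass, second moment and entropy. They proved that these solutions equilibrate exponentially if $\lambda>0$, and they named $1/2-1/d$ as the natural lower limit for $\alpha$. The aim of this paper is to remove the hypotheses on the datum, in the range \eqref{eq.range}.

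\subsection*{Barenblatt profiles and second order diffusion}
Let $h_r(u)=u^r/(r(r-1))$ for $r\ne1$, and $h_1(u)=u\log u-u$. For $\lambda>0$ the entropy associated with \eqref{eq.main} is, up to normalization,
\[
H_\lambda(u)=\int h_m(u)+\frac\Lambda2\mom(u),\qquad\Lambda:=\Big(\frac{2\lambda}{\alpha\delta}\Big)^{1/2}.
\]
Its minimizer among probability densities is $b_\lambda=(\mathsf a-\frac{m-1}2\Lambda|x|^2)_+^{1/(m-1)}$, or a Gaussian if $m=1$. With the dilations $\Dil Ru=R^{-d}u(\cdot/R)$, the Barenblatt solution of the unconfined equation is $\BB(t)=\Dil{(\gamma\lambda t)^{1/\gamma}}b_\lambda$, which does not depend on $\lambda$. Solutions $u$ for $\lambda=0$ correspond to solutions $v$ for $\lambda>0$ through
\begin{equation}\label{eq.confine}
v(t)=\Dil{e^{-\lambda t}}\,u\Big(\frac{e^{\gamma\lambda t}-1}{\gamma\lambda}\Big),
\end{equation}
compare \cite[Lemma 5.4]{MMS}. We therefore work with $\lambda=0$, and carry definitions and results over to $\lambda>0$ by \eqref{eq.confine}.

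Our model is the Cauchy theory of second order diffusions. For the porous medium equation, B\'enilan, Crandall and Pierre \cite{BCP} and Aronson and Caffarelli \cite{AC} found the optimal growth of the data. For fast diffusion, Herrero and Pierre \cite{HP} showed that no growth condition is needed. Solutions of finite mass approach the Barenblatt solution \cite{FK,V}. That theory rests on the comparison principle, which \eqref{eq.main} lacks.

\subsection*{Earlier work: DLSS, thin film and other exponents}
The case $\alpha=1/2$ is the Derrida--Lebowitz--Speer--Spohn (DLSS) equation. Weak solutions with finite entropy are due to Gianazza, Savar\'e and Toscani \cite{GST} and to J\"ungel and Matthes \cite{JM}. On bounded convex domains, Matthes, Savar\'e and Schlichting \cite{MSS} have recently obtained a contraction semigroup for all integrable data.

The case $\alpha=1$ is a thin film equation. Local entropy estimates and finite speed of propagation go back to Bernis \cite{B} for $d=1$ and to Bertsch, Dal Passo, Garcke and Gr\"un \cite{BDGG} for $d=2,3$. The closest predecessor of our existence theorem is the work of Dal Passo and Garcke \cite{DG}, who solved thin film equations with finite measures as data for $d\le3$. For $d=1$, convergence to $\BB$ under moment and regularity assumptions is due to Carrillo and Toscani \cite{CT}, and uniqueness for a Dirac datum to Majdoub, Masmoudi and Tayachi \cite{MMT}.

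Other functionals and exponents have been studied on bounded domains; see Loibl, Matthes and Zinsl \cite{LMZ}. Liu and Xu \cite{LX} reach $\alpha<3/2$ on convex domains, for bounded and uniformly positive data. Georgiadis and Spirito \cite{GS} cover the whole natural range on the one-dimensional torus, for data of finite information.

\subsection*{Main results}
We use the weak formulation of \cite[Remark 1.1]{MMS}: with $\sigma=u^\alpha$,
\begin{equation}\label{eq.weak}
\partial_tu+\D^2:\Sigma=0,\qquad
\Sigma=\Big(\frac12\Delta\sigma^2-\Big(1-\frac1{2\alpha}\Big)|\D\sigma|^2\Big)\II-\frac1\alpha\D\sigma\otimes\D\sigma .
\end{equation}
An \emph{entropy solution} is a weak solution that dissipates certain localized entropies; see Definition \ref{def.sol}. Limits of the minimizing movement scheme with data of finite information belong to this class (Theorem \ref{thm.jko}). If $1/2\le\alpha\le1$, entropy solutions satisfy $u^\alpha\in L^2_{\rm loc}((0,T);W^{2,2}_{\rm loc})$. A solution defines a vaguely continuous curve of measures $\mu_t$, with $\mu_t=u(t)\,\mathrm dx$ for a.e.\ $t$, and the datum is its vague limit at $t=0$. At the remaining times, $L^1$ distances are read as total variation distances.

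We call the case
\[
d=2,\qquad\alpha\le\alpha_*:=\frac1{9+4\sqrt3}\approx0.063
\]
\emph{exceptional}. For $\alpha\ge1/2$ define
\[
\Gamma_K(R)=KR^{d+4/n},\ \ \mathsf T(K)=K^{-n}\ \ \text{if }\alpha>\tfrac12;\qquad
\Gamma_K(R)=e^{KR^{4/3}},\ \ \mathsf T(K)=K^{-3}\ \ \text{if }\alpha=\tfrac12,
\]
and let $\ell(\mu_0)$ be the infimum of all $K>0$ with $\mu_0(B_R)\le\Gamma_K(R)$ for all large $R$.

\begin{theorem}\label{thm.existence}
Assume \eqref{eq.range}, and let $\mu_0$ be a non-negative Radon measure.
\begin{enumerate}[\rm(a)]
\item If $\mu_0$ is finite, it is the datum of a global entropy solution of finite mass. The mass is conserved.
\item Let $\alpha<1/2$, the exceptional case excluded. Then $\mu_0$ is the datum of a global entropy solution, whatever its growth. Conversely, every entropy solution has a Radon measure as initial trace.
\item Let $\alpha\ge1/2$ and $\ell(\mu_0)<\infty$. Then $\mu_0$ is the datum of an entropy solution on $(0,T)$ with $T=c_0\mathsf T(\ell(\mu_0))$, where $c_0=c_0(\alpha,d)>0$. In particular, $T=\infty$ if $\ell(\mu_0)=0$. If $\alpha>1/2$, this solution satisfies
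\begin{equation}\label{eq.class}
\sup_{t\le T'}\ \sup_{R\ge1}R^{-d-4/n}\mu_t(B_R)<\infty\quad\text{for all }T'<T .
\end{equation}
\end{enumerate}
\end{theorem}

The growth rates and the existence time in (c) are optimal in the following sense.

\begin{theorem}\label{thm.sharp}
Let $\alpha\ge1/2$. There is $C_0=C_0(\alpha,d)$ such that, for every $K>0$:
\begin{enumerate}[\rm(a)]
\item There are global entropy solutions $u_j$ whose data tend to zero vaguely and satisfy $\mu^j_0(B_R)\le\Gamma_K(R)$ for all $R\ge1$, while $u_j(t)\to\infty$ locally uniformly for every $t>C_0\mathsf T(K)$.
\item If $\alpha>1/2$, there is a datum with $\ell(\mu_0)=K$ for which no entropy solution satisfies \eqref{eq.class} with $T>C_0\mathsf T(K)$.
\end{enumerate}
\end{theorem}

Thus the critical exponent for the DLSS equation is $4/3$, although its source-type solution is a Gaussian. The last theorem describes the long-time behavior.

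\begin{theorem}\label{thm.asymptotics}
Assume \eqref{eq.range}. Let $u$ be any global entropy solution of unit mass, and let $v$ be given by \eqref{eq.confine} with $\lambda>0$.
\begin{enumerate}[\rm(a)]
\item As $t\to\infty$, $\|u(t)-\BB(t)\|_{L^1}\to0$ and $\|v(t)-b_\lambda\|_{L^1}\to0$.
\item If $\mom(\mu_0)<\infty$, then for all $t>0$
\begin{gather}
\label{eq.rate}
W_2(\mu_t,\BB(t))\le\mom(\mu_0)^{1/2},\qquad\|u(t)-\BB(t)\|_{L^1}\le C\,\mom(\mu_0)^{1/2}\,t^{-1/\gamma},\\
\label{eq.rate2}
\|v(t)-b_\lambda\|_{L^1}\le C\big(1+\mom(\mu_0)^{1/2}\big)e^{-\lambda t},
\end{gather}
with $C=C(\alpha,d,\lambda)$. Moreover, put $\hat H=H_\lambda-H_\lambda(b_\lambda)$ and $\hat F=F_\lambda-F_\lambda(b_\lambda)$. Outside a null set of times $t>0$, the function $e^{2\lambda t}\hat H(v(t))$ is finite and non-increasing, and $\int_t^\infty\hat F(v)\le C\hat H(v(t))$.
\end{enumerate}
\end{theorem}

Translates of $\BB$ give equality in the Wasserstein bound and show that the $L^1$ rates are optimal.

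\begin{corollary}\label{cor.main}
$\BB$ is the only entropy solution of finite mass with datum $\delta_0$. If $\alpha>1/2$, every entropy solution of finite mass $M$ is supported, at time $t$, within distance $C(M^nt)^{1/\gamma}$ of the support of its datum.
\end{corollary}

\subsection*{Local estimates from localized entropies}
The proofs have three main ingredients.
\begin{enumerate}[\bf1.]
\item \emph{In Theorem \ref{thm.flux}:} a scale invariant bound for the stress $\Sigma$ in terms of the local mass alone. It replaces the comparison principle. It comes from entropies $\int\zeta^4h_r(u)$, localized as in \cite{B,BDGG} and estimated by the integrations by parts of \cite{JM0,JM,GST}.
\item \emph{In Lemma \ref{lem.coercive}:} for $\alpha\le1/6$, a cutoff in $\int h_m(u)$ produces a non-positive power of $u$ as error. There we use an entropy whose exponent moves slowly from $m$ to $2\alpha$ as $u$ rises above a Barenblatt profile.
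\item \emph{In Lemma \ref{lem.chain}:} a local chain rule along Wasserstein curves. It turns the global bounds from the flow interchange estimate of \cite{MMS} into local entropy identities.
\end{enumerate}
The decay rate is obtained by justifying the computation of Carrillo and Toscani \cite{CT}, which is carried out formally for this family in \cite[Section 5.4]{MMS}.

\subsection*{Open problems}
In the exceptional case we treat only data of finite mass. For $\alpha\ge1/2$ we do not claim that $\ell(\mu_0)<\infty$ is necessary for the existence of a solution outside every growth class. For general data we prove neither uniqueness nor strong continuity in time.

\subsection*{Plan of the paper}
Section \ref{sct.prelim} introduces entropy solutions, and Section \ref{sct.local} contains the estimates that all of them obey. Theorems \ref{thm.existence}, \ref{thm.asymptotics} and \ref{thm.sharp} are proved in Sections \ref{sct.existence}, \ref{sct.asymptotics} and \ref{sct.sharp}, respectively.

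\section{Preliminaries}\label{sct.prelim}

Integrals without a domain are taken over $\Rd$. Note that \eqref{eq.range} means $m>\max\{\frac12,1-\frac1d\}\ge\frac d{d+2}$, and that $\alpha\le1/6$ forces $d\le2$. We fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$, and put $\chi_k(u)=\chi(k^{-1}\log u)$.

\subsection{Weak solutions}
Let $\WW$ consist of all non-negative $u\in L^1_{\rm loc}$ such that $f(u)\in W^{2,2}_{\rm loc}\cap W^{1,4}_{\rm loc}$ whenever $f'\in C_c^\infty(0,\infty)$. For $u\in\WW$ the quantities
\[
y=\D\log u,\quad X=\D^2\log u,\quad\sft=\tr X,\quad\sfb=|y|^2,\quad\sfc=Xy\cdot y,\quad\sfe=|X|^2+|y|^4
\]
are defined a.e.\ on $\{u>0\}$. Expressions containing them are set to zero on $\{u=0\}$. For a function $\psi(x,u)$, we write $\D_x\psi$ for the partial derivative and $\D[\psi]$, $\D^2[\psi]$ for the total derivatives given by the chain rule. Define
\begin{equation}\label{eq.Sigma}
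\Sigma=\alpha u^{2\alpha}\big((\sft+m\sfb)\II-y\otimes y\big),\qquad\text{so that}\quad|\Sigma|^2\le Cu^{4\alpha}\sfe .
\end{equation}
If $u^{2\alpha}(1+\sfe^{1/2})\in L^1_{\rm loc}$, approximation of $u^\alpha$ by $u^\alpha\chi_k(u)$ shows that this is the tensor in \eqref{eq.weak}.

A \emph{weak solution} on $(0,T)$ is a function with $u(t)\in\WW$ for a.e.\ $t$ and $u+u^{2\alpha}(1+\sfe^{1/2})\in L^1_{\rm loc}((0,T)\times\Rd)$ that solves \eqref{eq.weak} in distributions. It has a vaguely continuous representative $\mu_t$, and
\begin{equation}\label{eq.test}
\int\varphi\,\mathrm d\mu_{t_2}-\int\varphi\,\mathrm d\mu_{t_1}=-\int_{t_1}^{t_2}\!\!\int\Sigma:\D^2\varphi\qquad\text{for }\varphi\in C_c^\infty(\Rd).
\end{equation}

\begin{lemma}[Integration by parts]\label{lem.ibp}
Let $u\in\WW$, and let $a(x,u)$ be smooth for $u>0$ and bounded on each set $\Rd\times[1/k,k]$. Assume that $a$ vanishes for large $|x|$, or that $u\in L^1$. Each of the expressions
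\begin{align*}
\dv[ay]&=a\sft+ua_u\sfb+\D_xa\cdot y&&(j=1),\\
\dv[a\sfb y]&=a(\sft\sfb+2\sfc)+ua_u\sfb^2+\sfb\,\D_xa\cdot y&&(j=3),\\
\dv[a(\sft y-Xy)]&=a(\sft^2-|X|^2)+ua_u(\sft\sfb-\sfc)+\D_xa\cdot(\sft y-Xy)&&(j=3)
\end{align*}
has integral zero, provided that $(|a|+|ua_u|)\sfe^{(j+1)/4}+|\D_xa|\sfe^{j/4}\in L^1$.
\end{lemma}

\begin{proof}
If $a$ has compact support in $\Rd\times(0,\infty)$, only a bounded truncation of $\log u$ enters, and we mollify it in $W^{2,2}_{\rm loc}\cap W^{1,4}_{\rm loc}$. In general, multiply $a$ by $\chi_k(u)\chi(|x|/R)$. Let first $R\to\infty$, using that $\{\chi_k(u)\ne0\}$ has finite measure if $u\in L^1$. Then let $k\to\infty$ by dominated convergence.
\end{proof}

\subsection{Admissible exponents}
For $r>0$ put $s=r+n$ and
\[
\Psi=(\sft+\alpha\sfb)(\sft+r\sfb),\qquad\sfN_1=\sft\sfb+2\sfc+s\sfb^2,\qquad\sfN_2=\sft^2-|X|^2+s(\sft\sfb-\sfc).
\]
Thus $u^s\sfN_1$ and $u^s\sfN_2$ are the last two divergences above, with $a=u^s$. Expanding the products gives
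\begin{equation}\label{eq.form}
\Sigma:\big(X+(r-1)y\otimes y\big)=\alpha u^{2\alpha}\big(\Psi-\tfrac12\sfN_1\big).
\end{equation}
We call $r$ \emph{admissible} if there are $\nu_1,\nu_2\in\R$ and $c>0$ such that
\[
\Psi+\nu_1\sfN_1+\nu_2\sfN_2\ge c\,\sfe\quad\text{for all symmetric matrices $X$ and all }y\in\Rd .
\]
The admissible exponents form an open set. By a partition of unity, $\nu_1$ and $\nu_2$ can be taken to be smooth functions on it. Since $m>1-1/d$, we have
\begin{equation}\label{eq.Q}
Q(A):=|A|^2+(m-1)(\tr A)^2\ge c|A|^2 .
\end{equation}

\begin{lemma}\label{lem.admissible}
The following exponents are admissible:
\begin{enumerate}[\rm(i)]
\item $r=m$;
\item $r=1$, if $1/2\le\alpha\le1$;
\item every $r\in(0,m]$, if $\alpha\le1/6$;
\item $r=1-2\alpha$, if $\alpha\le1/6$ and the case is not exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r=m$ and $A=X+(m-1)y\otimes y$ one has
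\begin{equation}\label{eq.Qid}
m\big(\Psi-\tfrac12\sfN_1\big)=Q(A)+\sfN_2,\qquad\sfN_1=\sfb^2+\sfb\tr A+2Ay\cdot y .
\end{equation}
By \eqref{eq.Q}, $Q(A)+\eps\sfN_1\ge c\,\sfe$ for small $\eps>0$.

(ii) The case $\alpha=1/2$ is (i). For $r=1$,
\[
\Psi-(1-\alpha)\sfN_1-\sfN_2=|X+n\,y\otimes y|^2+(1-\alpha)n\,\sfb^2 .
\]
This settles $1/2<\alpha<1$. For $\alpha=1$, add $\eps\sfN_1$.

(iii) The inequality for $d=2$ contains that for $d=1$, so let $d=2$. Let $X_0$ and $Z$ be the trace-free parts of $X$ and $y\otimes y$. Then $|X|^2=|X_0|^2+\sft^2/2$, $|Z|^2=\sfb^2/2$ and $\sfc=X_0:Z+\sft\sfb/2$. If $2r+3\alpha<1$, then $\nu:=-2(\alpha+r)/s$ lies in $(0,2)$, and
\[
\Psi-(\alpha+r)\sfN_1-\nu\sfN_2=\big(1-\tfrac\nu2\big)\sft^2+\nu|X_0+sZ|^2+\alpha r\,\sfb^2 .
\]
For the other exponents we use
\[
\Psi-\tfrac{1-\alpha}2\sfN_1-2\sfN_2=2\Big|X_0+\frac{2s+\alpha-1}4Z\Big|^2+\mathsf d(r)\,\sfb^2,\qquad
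\mathsf d(r)=\alpha r-\frac{(2r+3\alpha-1)^2}{16}.
\]
Since $\sfN_2\ge\sft^2/4-C(|X_0|^2+\sfb^2)$, adding $\eps\sfN_2$ shows that $r$ is admissible if $\mathsf d(r)>0$. The function $\mathsf d$ is concave and positive at $r=(1-3\alpha)/2$, and $\mathsf d(m)=\alpha(8-9\alpha)/16>0$.

(iv) For $d=2$, note that $16\,\mathsf d(1-2\alpha)=18\alpha-33\alpha^2-1>0$ when $\alpha_*<\alpha\le1/6$. For $d=1$ we have $s=0$ and $\Psi-\frac{\alpha+r}3\sfN_1=\sft^2+\alpha r\sfb^2$.
\end{proof}

Outside the exceptional case we fix an admissible exponent $r_0$ as follows:
\[
1-2\alpha<r_0<1\ \text{ if }\alpha\le\tfrac16,\qquad
1<r_0<1+\tfrac1d\ \text{ if }\alpha=\tfrac12,\qquad
r_0=m\ \text{ otherwise}.
\]
Then $r_0+n>0$ and $r_0>\max\{\frac12,1-\frac1d\}$. Let $\RR=\{r_0,1\}$ if $1/2\le\alpha\le1$, let $\RR=\emptyset$ in the exceptional case, and let $\RR=\{r_0\}$ otherwise.

\subsection{Entropy solutions}
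We use two types of entropies $h(x,u)$. Each comes with
\[
\psi=\partial_uh,\qquad G=u^{2\alpha+1}\partial_u^2h,
\]
with a local exponent $\rho(x,u)$ such that $u\partial_uG=(\rho+n)G$, and with an error density $E(x,u)$.

\emph{Type I.} For $r\in\RR$ and $0\le\zeta\in C_c^\infty(\Rd)$, let
\[
h=\zeta^4h_r(u),\qquad\rho=r,\qquad G=\zeta^4u^{r+n},\qquad E=\big(|\D\zeta|^4+\zeta^2|\D^2\zeta|^2\big)u^{r+n}.
\]
If $r=1$, then $E$ carries the additional factor $1+\log^2u$.

\emph{Type II}, only for $\alpha\le1/6$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With a small $\eps_0>0$, fixed in Lemma \ref{lem.coercive}, put $\rho_0(\xi)=m+(m-1)\vartheta(\eps_0\log\xi)\in[2\alpha,m]$. Define $\fh$ by
\[
\xi\fh'''=(\rho_0-2)\fh'',\qquad\fh''(1)=1,\qquad\fh(0)=\fh'(\infty)=0 .
\]
For $\kappa_0,\kappa>0$ and $x_0\in\Rd$, let $V=\kappa_0+\kappa|x-x_0|^2$, $\bar u=V^{-1/(1-m)}$, and
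\[
h=\bar u^m\,\fh(u/\bar u),\qquad\rho=\rho_0(u/\bar u),\qquad E=\kappa^2\min\{u,\bar u\}^m .
\]
Where $u\le\bar u$, the entropy $h$ is $h_m(u)$ plus a fixed multiple of $Vu$. Both $-\fh$ and $\xi^2\fh''$ are comparable to $\min\{\xi^m,\xi^{2\alpha}\}$, and $\fh''\le\xi^{m-2}$. Hence
\begin{equation}\label{eq.typeII}
0\le-h\le C\min\{u^m,u^{2\alpha}/V\},\qquad G\le u^{m+n},\qquad
\frac{u^{4\alpha}}G\le C(u^m+uV)\le C(\bar u^m+uV).
\end{equation}
Since $d\le2$ and $\alpha>0$, the functions $\bar u^m$ and $V^{-1/(1-2\alpha)}$ are integrable. By H\"older's inequality, $|h|+E$ therefore has bounded integral and uniformly small tails on sets of densities of bounded mass.

For both types,
\begin{equation}\label{eq.symbol}
u^{2\alpha}\big|\D_x^j(u\partial_u)^i(h/u)\big|\le CG^{1-j/4}E^{j/4}\quad(i\le3,\ j\le2),\qquad G|\D_x\rho|\le CG^{3/4}E^{1/4},
\end{equation}
except that a factor $1+|\log u|$ is needed if $r=1$, $i=0$ and $j\le1$. This is immediate for type I. For type II we use $|\D V|^2\le4\kappa V$. Where $u\le\bar u$, it follows from the explicit form of $h$ and from $V\le u^{m-1}$. Where $u\ge\bar u$, each $x$-derivative costs a factor $C(\kappa/V)^{1/2}$, and $(\kappa/V)^2\le E/G$ because $m+n\le0$ gives $G\le\bar u^{m+n}$.

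By \eqref{eq.form} and \eqref{eq.symbol},
\begin{equation}\label{eq.expand}
\Sigma:\D^2[\psi]=\alpha G\big(\Psi-\tfrac12\sfN_1\big)\big|_{r=\rho}+O\big((G\sfe)^{3/4}E^{1/4}+(G\sfe)^{1/2}E^{1/2}\big).
\end{equation}

\begin{lemma}[Coercivity]\label{lem.coercive}
Let $\eps_0$ be small enough. For each entropy there is a function $\LL(x,u,y,X)\ge cG\sfe$, which is a convex quadratic polynomial in $X$ with coefficients continuous for $u>0$, such that
\[
\int\Sigma:\D^2[\psi]=\int(\LL-CE)
\]
whenever $u\in\WW$, $G\sfe+E\in L^1$ and, for type II, $u\in L^1$. The constants $c,C>0$ depend only on $\alpha$ and $d$.
\end{lemma}

\begin{proof}
Add to \eqref{eq.expand} the last two divergences of Lemma \ref{lem.ibp}, with $a=\alpha(\nu_1(\rho)+\frac12)G$ and $a=\alpha\nu_2(\rho)G$, respectively. The result is $\alpha G(\Psi+\nu_1\sfN_1+\nu_2\sfN_2)$ plus two errors. The first has the form of the error in \eqref{eq.expand}. The second comes from $u\partial_u\rho$, and is at most $C\eps_0G\sfe$ with $C$ independent of $\eps_0$. By Lemma \ref{lem.admissible}, $\rho$ stays in a fixed compact set of admissible exponents. So for small $\eps_0$, Young's inequality bounds the sum below by $cG\sfe-CE$. Let $\LL$ be the sum plus $CE$. It is a non-negative quadratic polynomial in $X$, hence convex in $X$.
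\end{proof}

\begin{definition}\label{def.sol}
A weak solution on $(0,T)$ \emph{dissipates} $h$ if $|h|+G\sfe+E\in L^1_{\rm loc}((0,T);L^1(\Rd))$ and
\begin{equation}\label{eq.entropy}
\ddt\int h(x,u)+\int\Sigma:\D^2[\psi]\le0\qquad\text{in }\mathcal D'(0,T).
\end{equation}
It is an \emph{entropy solution} if it dissipates all entropies of type I. It is an \emph{entropy solution of finite mass} if, in addition, $\sup_t\mu_t(\Rd)<\infty$ and, when $\alpha\le1/6$, it dissipates all entropies of type II.
\end{definition}

Smooth positive solutions satisfy \eqref{eq.entropy} for type I with equality. Both classes are invariant under translations and under the scalings
\begin{equation}\label{eq.scaling}
u\mapsto K\,u(K^nL^4t,Lx),\qquad K,L>0 .
\end{equation}
(For $r=1$ the scaling adds a term linear in $u$ to $h$, which is covered by \eqref{eq.test}.) If $1\in\RR$, then $u^{2\alpha}\sfe\in L^1_{\rm loc}$, and so $u^\alpha\in L^2_{\rm loc}((0,T);W^{2,2}_{\rm loc})$.

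\subsection{Interpolation and semicontinuity}

\begin{lemma}\label{lem.gn}
Let $s\in\R$, $u\in\WW$, and let $\zeta\in C_c^\infty$ or $\zeta\equiv1$. If $\int_{\{\zeta\ne0\}}u\le M$, then
\[
\int_{\{u>2\}}\zeta^4u^{s+4/d}\le CM^{4/d}\int_{\{u>1\}}\big(\zeta^4u^s|y|^4+u^{\max\{s,1\}}|\D\zeta|^4\big).
\]
\end{lemma}

\begin{proof}
Apply the Poincar\'e inequality $\int f^4\le C|\{f\ne0\}|^{4/d}\int|\D f|^4$ to $f=\zeta\min\{\log^+(u/k),\log2\}$. This gives
\[
\int_{\{u>2k\}}\zeta^4\le C(M/k)^{4/d}\Big(\int_{\{k<u<2k\}}\zeta^4|y|^4+\int_{\{u>k\}}|\D\zeta|^4\Big).
\]
Multiply by $k^{s+4/d}$ and sum over $k=1,2,4,\dots$
\end{proof}

\begin{lemma}\label{lem.lsc}
Let $u_j\to u$ in $L^1_{\rm loc}((0,T)\times\Rd)$, with $u_j(t)\in\WW$ for a.e.\ $t$. Assume that $\sfe(u_j)1_{\{1/k<u_j<k\}}$ is bounded in $L^1_{\rm loc}$ for every $k$.
\begin{enumerate}[\rm(i)]
\item Then $u(t)\in\WW$ for a.e.\ $t$. Moreover, $\iint\LL(u)\le\liminf\iint\LL(u_j)$ for every $\LL\ge0$ that is a quadratic polynomial in $X$ with coefficients continuous in $(t,x,u,y)$ for $u>0$.
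\item If also $u_j^q+|\Sigma(u_j)|^2/(u_j^a+u_j^{a'})$ is bounded in $L^1_{\rm loc}$ for some $0<a\le a'<q$, then $\Sigma(u_j)\rightharpoonup\Sigma(u)$ in $L^1_{\rm loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to subsequences. If $f'\in C_c^\infty(0,\infty)$, then $f(u_j)$ converges in $L^2_{\rm loc}$, with gradients bounded in $L^4_{\rm loc}$ and Hessians bounded in $L^2_{\rm loc}$. So the gradients converge strongly in $L^2_{\rm loc}$, and the Hessians weakly. By Egorov's theorem, $\{u>0\}$ is exhausted by relatively compact sets on which $u$, $1/u$ and $y$ are bounded, $(u_j,y_j)\to(u,y)$ uniformly, and $X_j\rightharpoonup X$ in $L^2$. Convexity gives (i).

On the same sets $\Sigma(u_j)\rightharpoonup\Sigma(u)$, since $\Sigma$ is affine in $X$. In (ii), the Cauchy--Schwarz inequality shows that $\Sigma(u_j)$ is locally equi-integrable and tends to zero in $L^1_{\rm loc}$ on $\{u=0\}$.
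\end{proof}

\section{Auxiliary Estimates for Entropy Solutions}\label{sct.local}

\subsection{The flux estimate}
In this subsection the exceptional case is excluded, and
\[
r=r_0,\qquad s=r+n>0,\qquad q=s+\frac4d>\max\{1,r,s,2\alpha\},\qquad\beta=\frac{d(r-1)_+}\gamma,\qquad\theta=\frac12-\beta>0 .
\]

\begin{lemma}[Local smoothing]\label{lem.smooth}
Let $u$ be an entropy solution on $(0,\tau)$, $\tau\le1$, with $\mu_t(B_2)\le1$ for all $t$. Then for a.e.\ $t$,
\[
\int_{B_1}u^r(t)+\int_t^\tau\!\!\int_{B_1}(u^q+u^s\sfe)\le Ct^{-\beta},\qquad\text{and}\qquad\int_0^\tau\!\!\int_{B_1}|\Sigma|\le C\tau^\theta .
\]
\end{lemma}

\begin{proof}
Let $\eta=\chi(|x|)$ and $\zeta=\eta^k$, with $k$ so large that $(k-1)q\ge k\max\{s,1\}$. Both $E$ and the last term in Lemma \ref{lem.gn} are at most
\[
Cu^{\max\{s,1\}}\eta^{4k-4}+C\le\eps\zeta^4u^q+C_\eps\quad\text{on }B_2 .
\]
So \eqref{eq.entropy} and Lemmas \ref{lem.coercive} and \ref{lem.gn} yield
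\begin{equation}\label{eq.ode}
\ddt\int\zeta^4h_r(u)+c\int\zeta^4(u^q+u^s\sfe)\le C .
\end{equation}
Put $Y=\int\zeta^4u^r$. If $r<1$, the mass bound gives $Y\le C$. If $r>1$, H\"older's inequality gives $\int\zeta^4u^q\ge Y^{(q-1)/(r-1)}=Y^{1+1/\beta}$. Then $Y'+cY^{1+1/\beta}\le C$, and $Y(t)\le Ct^{-\beta}$ by comparison. Integrating \eqref{eq.ode} proves the first claim in both cases.

Next, $|\Sigma|^2\le Cu^{2m-r}\cdot u^s\sfe$. The exponent $2m-r$ equals $r$ if $n>0$, and lies in $(0,1]$ if $n\le0$. Hence $\int_{t/2}^t\int_{B_1}|\Sigma|\le Ct^{1/2-\beta}$. Sum over $t=2^{-j}\tau$.
\end{proof}

The scaling \eqref{eq.scaling} with $L=\varrho$ and $K=\varrho^d/M$ turns the last bound into the central estimate.

\begin{theorem}[Flux estimate]\label{thm.flux}
Let $u$ be an entropy solution with $\mu_t(B_{2\varrho}(x))\le M$ for $t_1<t<t_2$. If $\omega:=(t_2-t_1)M^n\varrho^{-\gamma}\le1$, then
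\[
\varrho^{-2}\int_{t_1}^{t_2}\!\!\int_{B_\varrho(x)}|\Sigma|\le CM\omega^\theta .
\]
\end{theorem}

\begin{corollary}\label{cor.local}
Let $u$ be an entropy solution, vaguely continuous on a compact interval $J$ of length $\tau$. Let $t_0\in J$ and $M(R)=\sup_{t\in J}\mu_t(B_R(x))$.
\begin{enumerate}[\rm(i)]
\item If $n<0$, then $M(R)\le C\mu_{t_0}(B_{2R}(x))+C(\tau R^{-\gamma})^{1/|n|}$.
\item If $n>0$, there is $c>0$ such that $\mu_{t_0}(B_{2R}(x))=0$ and $\tau M(2R)^nR^{-\gamma}\le c$ imply $M(R)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By scaling it suffices to bound $M(1)$ when $x=0$ and $\tau=1$. Let $1\le R<R'\le2$ and $\varrho=(R'-R)/3$. Insert in \eqref{eq.test} a cutoff between $B_R$ and $B_{R+\varrho}$, and cover its support by $C\varrho^{-d}$ balls of radius $\varrho$. Theorem \ref{thm.flux} gives
\[
M(R)\le\mu_{t_0}(B_2)+C\varrho^{-d}M\,(M^n\varrho^{-\gamma})^\theta\qquad\text{if }M\ge M(R')\text{ and }M^n\varrho^{-\gamma}\le1 .
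\]
(i) Take $M=M(R')+A\varrho^{-k}$ with $k|n|\theta=d+\gamma\theta$ and $A$ large. Then $M(R)\le\mu_{t_0}(B_2)+\frac12M(R')+A\varrho^{-k}$. Iterate along $R_j=2-(3/4)^{j/k}$, using $M(2)<\infty$.

(ii) Let $R_j=1+2^{-j}$ and $A^{n\theta}=2^{d+\gamma\theta}$. If $M(2)\le\eps$ with $\eps$ small, induction gives $M(R_j)\le\eps A^{-j}$ for all $j$.
\end{proof}

\subsection{Solutions of finite mass}
The exceptional case is now included; there we set $\theta=1/\gamma$.

\begin{lemma}\label{lem.mass}
Let $u$ be an entropy solution of finite mass, at most one, with datum $\mu_0$. Then
\begin{equation}\label{eq.globalflux}
R^{-2}\int_{t_1}^{t_2}\!\!\int_{B_R}|\Sigma|\le C\big((t_2-t_1)R^{-\gamma}\big)^\theta\qquad\text{if }t_2-t_1\le R^\gamma,
\end{equation}
and the mass is conserved. If $\mom(\mu_0)<\infty$, then $\mom(\mu_t)$ is finite and continuous on $[0,T)$.
\end{lemma}

\begin{proof}
Outside the exceptional case, \eqref{eq.globalflux} is Theorem \ref{thm.flux}. In the exceptional case, a mass preserving scaling reduces it to $(t_1,t_2)=(0,1)$ and $R\ge1$. Use type II with $V=1+|x|^2$. Lemma \ref{lem.coercive} and \eqref{eq.typeII} give
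\begin{equation}\label{eq.exc}
\int_0^1\!\!\int G\sfe\le C,\qquad|\Sigma|^2\le CG\sfe\,(\bar u^m+uV).
\end{equation}
So $\int_0^1\int_{B_R}|\Sigma|\le CR$, which is \eqref{eq.globalflux}. Conservation of mass follows from \eqref{eq.test} with $\varphi=\chi(|x|/R)$ as $R\to\infty$.

For the second moment we may work on $[0,1]\subset[0,T)$. Let $M_j=\sup_{t\le1}\mu_t(|x|\ge2^j)$ and $A_j=\{2^j\le|x|<2^{j+1}\}$. Testing with $1-\chi(2^{-j}|x|)$ gives
\[
M_{j+1}\le\mu_0(|x|\ge2^j)+S_j,\qquad S_j=C4^{-j}\int_0^1\!\!\int_{A_j}|\Sigma| .
\]
We claim that $S_j\le\frac1{32}M_{j-1}+e_j$ for large $j$, with $\sum4^je_j<\infty$. In the exceptional case this follows from \eqref{eq.exc} and Young's inequality, with $e_j=C4^{-j}\int_0^1\int_{A_j}(G\sfe+\bar u^m)$.

Otherwise, cover $A_j$ by a bounded number of balls of radius $2^{j-2}$ centered in $A_j$, and apply Theorem \ref{thm.flux}. If $n\ge0$, take $M=M_{j-1}$; then $\omega\to0$ as $j\to\infty$. If $n<0$, take $M=M_{j-1}+A2^{-j\gamma/|n|}$ with $A$ large. Then $\omega\le CA^n$ is small, and $\gamma/|n|=4/|n|-d>2$ because $|n|<\min\{1,2/d\}$. This proves the claim.

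Multiplying by $4^{j+1}$ and summing, we find $\sum4^jM_j<\infty$. Thus $|x|^2$ is uniformly integrable with respect to the $\mu_t$, and continuity follows.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{thm.stable}
Let $u_j$ be entropy solutions on $(0,T)$ whose data converge vaguely to $\mu_0$. Assume one of the following:
\begin{enumerate}[\rm(A)]
\item the case is not exceptional, and $\sup_j\sup_{t\le T'}\mu_t^j(B_R)<\infty$ for all $R$ and all $T'<T$;
\item the $u_j$ are entropy solutions of finite mass, and the masses are bounded.
\end{enumerate}
Then a subsequence converges in $L^1_{\rm loc}$, and vaguely locally uniformly on $[0,T)$, to an entropy solution with datum $\mu_0$. In case \textup{(B)} it is of finite mass. The functions $h(x,u_j)$ and $E(x,u_j)$ converge in $L^1_{\rm loc}((0,T);L^1)$ for type I, and in case \textup{(B)} also for type II.
\end{theorem}

\begin{proof}
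By Theorem \ref{thm.flux} or \eqref{eq.globalflux}, the curves $\mu^j_t$ are vaguely equicontinuous on $[0,T']$. We pass to a convergent subsequence.

Outside the exceptional case, Lemma \ref{lem.smooth} and scaling bound $u_j^q+u_j^s\sfe(u_j)$ in $L^1_{\rm loc}$. In the exceptional case, \eqref{eq.exc} bounds $G\sfe$. As $G\ge cu^{4\alpha-1}$ locally where $u\ge1$, Lemma \ref{lem.gn} then bounds $u_j$ in $L^q_{\rm loc}$ with $q=1+4\alpha$.

In either case $u_j$ differs from a truncation $f(u_j)$, whose gradient is bounded in $L^4_{\rm loc}$, by a term that is as small as we like in $L^1_{\rm loc}$, uniformly in $j$. So spatial mollifications approximate $u_j$ in $L^1_{\rm loc}$ uniformly in $j$. The mollifications converge, and hence $u_j\to u$ in $L^1_{\rm loc}$.

Lemma \ref{lem.lsc}(ii) applies with $a=a'=2m-r_0$, or with $a=m$, $a'=1$ in the exceptional case. So $u$ solves \eqref{eq.weak}. The functions $h$ and $E$ grow more slowly than $u^q$ and have uniformly small tails, so they converge by Vitali's theorem. Now \eqref{eq.entropy} and Lemma \ref{lem.coercive} bound $\int\LL(u_j)$ in $L^1_{\rm loc}(0,T)$. Lemma \ref{lem.lsc}(i) gives both \eqref{eq.entropy} and the required integrability for $u$.
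\end{proof}

\section{Existence of Solutions}\label{sct.existence}

\subsection{The semi-discrete scheme}
Write $F=F_0$, with $F=\infty$ unless $u^\alpha\in W^{1,2}_{\rm loc}$. By the Gagliardo--Nirenberg inequality and $\delta>0$, probability densities with bounded $F$ are bounded in some $L^q$, where $q$ exceeds $1$, $2\alpha$, $m$ and the elements of $\RR$. If $\mom$ is bounded as well, they form a relatively compact set in $L^1$. Also, $F$ is lower semicontinuous in $L^1_{\rm loc}$. Hence the scheme of Jordan, Kinderlehrer and Otto \cite{JKO},
\[
U^0=u_0,\qquad U^k\ \text{ minimizes }\ U\mapsto\frac1{2\tau}W_2^2(U,U^{k-1})+F(U),
\]
has solutions. Let $U_\tau$ be their piecewise constant interpolation in time.

\begin{theorem}\label{thm.jko}
Let $u_0$ be a probability density with $F(u_0)+\mom(u_0)<\infty$. Every sequence $\tau\to0$ has a subsequence along which $U_\tau(t)$ converges in $L^1$ for all $t$. Every such limit is a global entropy solution of finite mass, and belongs to $C^0([0,\infty);L^1)$.
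\end{theorem}

The proof fills this subsection and the next.

\step{Step 1: Compactness.}
Minimality gives $F(U^k)+\sum_{i\le k}W_2^2(U^i,U^{i-1})/2\tau\le F(u_0)$. So second moments are bounded on bounded time intervals. The Arzel\`a--Ascoli argument of \cite[Proposition 3.3.1]{AGS} and the compactness above yield a limit $u\in C^0([0,\infty);L^1)$ with $F(u(t))\le F(u_0)$.

\step{Step 2: Entropy dissipation.}
Let $r\in\RR\cup\{m\}$. Put $\mathcal D_r(u)=\int u^{r+n}\sfe$ on $\WW$, and $\mathcal D_r=\infty$ elsewhere. By Lemma \ref{lem.lsc}(i), $\mathcal D_r$ is lower semicontinuous in $L^1_{\rm loc}$. Since $r>\max\{1-\frac1d,\frac d{d+2}\}$, the functional $\mathcal V=\int h_r$ is displacement convex and bounded below by $-C(1+\mom)$. Its Wasserstein gradient flow $\mathsf S_t$ is the $L^1$-contraction semigroup of $\partial_tw=\frac1r\Delta w^r$; see \cite{O}, \cite[Section 11.2]{AGS} and \cite{V}. We claim that
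\begin{equation}\label{eq.alongpme}
F(\mathsf S_tw_0)+c\int_0^t\mathcal D_r(\mathsf S_{t'}w_0)\,\mathrm dt'\le F(w_0).
\end{equation}
First take the datum $(\sigma+\eps)^{1/\alpha}$ with $0\le\sigma\in C_c^\infty$. The solution $w$ is smooth, lies between two positive constants, and has rapidly decaying derivatives. The terms $w^{r+n}\sfN_i$ integrate to zero, so admissibility gives
\[
-\ddt F(w)=\frac1r\int w^{\alpha-1}\Delta w^\alpha\,\Delta w^r=\alpha\int w^{r+n}\Psi\ge c\,\mathcal D_r(w).
\]
As $\eps\downarrow0$, these solutions decrease to $\mathsf S_t(\sigma^{1/\alpha})$. By truncation, cutoff and mollification, choose $\sigma_j$ with $\sigma_j^{1/\alpha}\to w_0$ in $L^1$ and $\D\sigma_j\to\D w_0^\alpha$ in $L^2$. Lower semicontinuity proves \eqref{eq.alongpme}.

The flow interchange estimate \cite[Theorem 3.2]{MMS} needs no convexity of $F$. It states that
\[
\mathcal V(U^k)+\tau\limsup_{t\downarrow0}\frac{F(U^k)-F(\mathsf S_tU^k)}t\le\mathcal V(U^{k-1}).
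\]
By \eqref{eq.alongpme} and lower semicontinuity, the upper limit is at least $c\,\mathcal D_r(U^k)$. Summation gives
\begin{equation}\label{eq.Dr}
\int_0^T\mathcal D_r(U_\tau)\le C_T,\qquad\text{and so}\qquad\int_0^T\mathcal D_r(u)\le C_T .
\end{equation}

\step{Step 3: The limit equation.}
Let $\mathrm{id}-\tau\mathbf v^k$ be the optimal map from $U^k$ to $U^{k-1}$. The derivative of $F$ along the flow of a field $\boldsymbol\xi\in C_c^\infty$ is $\int\Sigma:\D\boldsymbol\xi$. This is \cite[Lemma 2.5]{MMS}, whose proof is a change of variables valid for all $\alpha>0$. Hence the Euler--Lagrange equation is $U^k\mathbf v^k=\dv\Sigma(U^k)$.

Lemma \ref{lem.lsc}(ii), with $a=a'=m$, gives $\Sigma(U_\tau)\rightharpoonup\Sigma(u)$. Also $\sqrt{U_\tau}\,\mathbf v_\tau$ is bounded in $L^2$, and $\sqrt{U_\tau}$ converges strongly. With the usual Taylor expansion of a test function we obtain a field $\mathbf v$ such that
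\begin{equation}\label{eq.cont}
\partial_tu+\dv(u\mathbf v)=0,\qquad u\mathbf v=\dv\Sigma,\qquad\int_0^\infty\!\!\int u|\mathbf v|^2\le2F(u_0).
\end{equation}
In particular, $u$ is a weak solution.

\subsection{Localization of the entropy balance}

\begin{lemma}\label{lem.chain}
For $g\in C_c^\infty(\Rd\times(0,\infty))$, the map $t\mapsto\int g(x,u)$ is absolutely continuous, and
\[
\ddt\int g(x,u)=\int u\mathbf v\cdot\D[g_u]=-\int\Sigma:\D^2[g_u]\qquad\text{for a.e.\ }t .
\]
\end{lemma}

\begin{proof}
\step{Step 1: A perturbed entropy.}
Let $f=h_m+\eps g$ with small $\eps\ge0$, and $\mathcal F(w)=\int f(x,w)$. Consider probability densities $w,w'$ with finite $F$ and $\mom$, and the optimal map $\D\phi=\mathrm{id}+\mathbf z$ from $w$ to $w'$. The field $\mathbf g=\D[f_u(x,w)]$ is bounded in $L^2(w)$ in terms of $F(w)$. We claim that
\begin{equation}\label{eq.tangent}
\mathcal F(w')-\mathcal F(w)\ge\int w\,\mathbf g\cdot\mathbf z-W_2^2(w,w').
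\end{equation}
For $w$-a.e.\ $x$ and $0\le t\le1$ put
\[
w_t=\frac w{\det(\II+t\D\mathbf z)},\qquad A=\D\mathbf z\,(\II+t\D\mathbf z)^{-1},\qquad k(t)=\frac{f(x+t\mathbf z,w_t)}{w_t},
\]
with $\D\mathbf z$ in the sense of Alexandrov. By McCann's change of variables \cite{MC}, $\int wk(1)=\mathcal F(w')$. We have $(\log w_t)'=-\tr A$ and $(\log w_t)''=|A|^2$. So, with a compact interval $J\subset(0,\infty)$ determined by $g$, \eqref{eq.Q} gives for small $\eps$
\[
k''\ge\tfrac1mw_t^{m-1}Q(A)-C\eps1_J(w_t)\big(|A|^2+|\mathbf z|^2\big)\ge-2|\mathbf z|^2 .
\]
Moreover $wk'(0)=\D_xf\cdot\mathbf z-P\tr\D\mathbf z$, where $P=wf_u-f$. For small $\eps$ we have $0\le P\in W^{1,1}$, and $\D[P]+\D_xf=w\mathbf g$. Thus \eqref{eq.tangent} follows from
\[
\int P\tr\D\mathbf z\le-\int\D[P]\cdot\mathbf z ,
\]
a form of \cite[Lemma 10.4.5]{AGS}. To check it, let $\phi_j$ be the infimal convolution of $\phi$ with $j|\cdot|$. It is convex and Lipschitz, so $\int P\tr\D^2\phi_j\le-\int\D[P]\cdot\D\phi_j$. It agrees with $\phi$ where $|\D\phi|\le j$, and $|\D\phi_j|\le|\D\phi|$. Let $j\to\infty$ by Fatou's lemma and dominated convergence, and subtract $d\int P=-\int\D[P]\cdot x$.

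\step{Step 2: The first equality.}
Let $\Pi$ be the orthogonal projection of $L^2(w;\Rd)$ onto the closure of the gradients of test functions. Then $\Pi\mathbf z=\mathbf z$, see \cite[Section 8.5]{AGS}. In \eqref{eq.tangent} take $w'=(\mathrm{id}+t\boldsymbol\xi)_\#w$ with $\boldsymbol\xi\in C_c^\infty$, and let $t\downarrow0$. This gives $\int w\,\mathbf g\cdot\boldsymbol\xi\ge-\|\Pi\mathbf g\|\,\|\boldsymbol\xi\|$ for all $\boldsymbol\xi$, with norms in $L^2(w)$. Hence $\Pi\mathbf g=\mathbf g$.

By \eqref{eq.cont}, the curve $u$ is absolutely continuous in $W_2$. For a.e.\ $t$, the optimal displacement from $u(t)$ to $u(t')$, divided by $t'-t$, converges to $\Pi\mathbf v(t)$ in $L^2(u(t))$ as $t'\to t$ \cite[Theorem 8.3.1 and Proposition 8.4.6]{AGS}. Using \eqref{eq.tangent} in both directions shows that $\mathcal F(u)$ is absolutely continuous. Letting $t'\to t$ from either side gives $\ddt\mathcal F(u)=\int u\mathbf v\cdot\mathbf g$. Now subtract this identity for $\eps=0$.

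\step{Step 3: The second equality.}
Fix a time with $\mathcal D_m(u)<\infty$, $u|\mathbf v|^2\in L^1$ and $\dv\Sigma=u\mathbf v$. Let $Y=\max\{u,1\}^m$. We claim that
\[
\Theta:=(|\Sigma|^2+|\D Y|^2)/Y\in L^1_{\rm loc}.
\]
The first term is at most $Cu^{m+n}\sfe$. The second is $m^2u^m\sfb\,1_{\{u>1\}}$, which is controlled by $F$ if $m\ge1$. If $m<1$, use $u^m\sfb\le u^{m+n}\sfb^2+u^{2-m}$ and Lemma \ref{lem.gn}, noting that $2-m<m+n+4/d$.

Denote mollification by the index $\eps$. The Cauchy--Schwarz inequality gives $|\Sigma_\eps||\D Y_\eps|\le Y_\eps\Theta_\eps$. So for $\eta\in C_c^\infty(\R)$ we may pass to the limit in the product rule for $\eta(Y_\eps)\Sigma_\eps$:
\[
\dv\big(\eta(Y)\Sigma\big)=\eta(Y)u\mathbf v+\eta'(Y)\Sigma\,\D Y .
\]
Here $\eta(Y)\Sigma\in L^2_{\rm loc}$, and the right-hand side lies in $L^{4/3}_{\rm loc}$. We may therefore test with the compactly supported field $\D[g_u]\in W^{1,2}\cap L^4$. Choosing $\eta=1$ on a large interval finishes the proof.
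\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.jko}]
Let $h$ be an entropy. Then $G\sfe$ is integrable on $(0,T)\times\Rd$ by \eqref{eq.Dr}. So is $|h|+E$, by Lemma \ref{lem.gn} with $\zeta\equiv1$ for type I, and by \eqref{eq.typeII} for type II.

Apply Lemma \ref{lem.chain} to $g=h\,\chi_k(u)\chi(|x|/R)$. The set $\{\chi_k(u)\ne0\}$ has finite measure. On it $\sfe$ is integrable, and the derivatives of $h$ are bounded by \eqref{eq.symbol}. So we can let $R\to\infty$. By \eqref{eq.symbol} again,
\[
\big|\Sigma:\D^2[\partial_u(h\chi_k)]\big|\le C(G\sfe+E)\quad\text{uniformly in }k .
\]
For $r=1$, the extra factor $1+|\log u|$ occurs only together with a derivative of $\chi_k$, which compensates it. Letting $k\to\infty$ gives \eqref{eq.entropy} with equality.
\end{proof}

\subsection{Passage to measure data}

\begin{proof}[Proof of Theorem \ref{thm.existence}]
Divide $\Rd$ into cubes of diameter $1/j$. In each cube, replace the restriction of $\mu_0$ to $B_j$ by a bump $\sigma^{1/\alpha}$ of the same mass, with $0\le\sigma\in C_c^\infty$ supported inside the cube. The resulting densities $u_0^j$ converge vaguely to $\mu_0$, and $\int_{B_R}u_0^j\le\mu_0(B_{R+1})$. Theorem \ref{thm.jko} and \eqref{eq.scaling} provide entropy solutions $u_j\in C^0([0,\infty);L^1)$ of finite mass with these data. It remains to verify a hypothesis of Theorem \ref{thm.stable}.

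(a) Hypothesis (B) holds, and Lemma \ref{lem.mass} gives conservation of mass.

(b) Corollary \ref{cor.local}(i) with $t_0=0$ gives (A). For an arbitrary entropy solution, the same corollary with a fixed $t_0>0$ bounds the local masses as $t\downarrow0$. By Theorem \ref{thm.flux}, $\Sigma$ is then locally integrable up to $t=0$, and \eqref{eq.test} yields the trace.

(c) It suffices to bound the local masses for $t\le c_0\mathsf T(K)$, for each $K>\ell(\mu_0)$.

Let $n>0$, so that $d+4/n=\gamma/n$. The function
\[
N(\tau)=\sup_{t\le\tau}\ \sup_{R\ge R_0}R^{-\gamma/n}\mu^j_t(B_R)
\]
is continuous. For $R_0$ large, $N(0)\le K$ for all $j$. Use \eqref{eq.test} with $\varphi=\chi(|x|/R)$, and Theorem \ref{thm.flux} with $\varrho=2R$ and $M=N(\tau)(4R)^{\gamma/n}$. This gives
\[
N(\tau)\le2^{\gamma/n}K+CN(\tau)\big(\tau N(\tau)^n\big)^\theta\qquad\text{as long as }2^\gamma\tau N(\tau)^n\le1 .
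\]
By continuity, $N(\tau)\le2^{1+\gamma/n}K$ for $\tau\le c_0K^{-n}$. This proves (A) and \eqref{eq.class}.

Let $n=0$ and $T=c_0K^{-3}$. Put
\[
[x]=(100/K)^{3/4}+|x|,\qquad\varrho(x)=K^{-1}[x]^{-1/3},\qquad\Omega(t,x)=\exp\big(K(1+t/T)[x]^{4/3}\big).
\]
For $t\le T$, both $\varrho$ and $\Omega(t,\cdot)$ vary on $B_{4\varrho(x)}(x)$ by at most an absolute factor. Let $N$ be the supremum of $\mu_t^j(B_{\varrho(x)}(x))/\Omega(t,x)$ over $x\in\Rd$ and $t\le T$. It is finite because $u_j$ has finite mass. The same supremum $N_0$ at $t=0$ is bounded independently of $j$, since $K>\ell(\mu_0)$.

Given $(t,x)$, let $\varrho=\varrho(x)$ and $t'=(t-\eps\varrho^4)_+$. Theorem \ref{thm.flux} and a covering give
\[
\mu^j_t(B_\varrho(x))\le\mu^j_{t'}(B_{2\varrho}(x))+C\eps^\theta N\Omega(t,x).
\]
If $t'=0$, the first term is at most $CN_0\Omega(t,x)$. Otherwise it is at most $CN\Omega(t',x)=CNe^{-\eps/c_0}\Omega(t,x)$. Choose first $\eps$ and then $c_0$ small. Then $N\le CN_0+N/2$, which proves (A).
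\end{proof}

\section{Convergence to Equilibrium}\label{sct.asymptotics}

\subsection{Data with finite second moment}
For a probability density $w$ let $J(w)=\int w|\D[h_m'(w)]+\Lambda x|^2$. The $\Lambda$-displacement convexity of $H_\lambda$ gives the known inequalities
\begin{equation}\label{eq.lsi}
\frac\Lambda2W_2^2(w,b_\lambda)\le\hat H(w)\le\frac1{2\Lambda}J(w)
\end{equation}
when $F(w)+\mom(w)<\infty$; see \cite{O,AGS}. We also need the Csisz\'ar--Kullback inequality
\begin{equation}\label{eq.ck}
\|w-b_\lambda\|_{L^1}=2\int(b_\lambda-w)_+\le C\hat H(w)^{1/2}.
\end{equation}
It holds throughout \eqref{eq.range}. Indeed, Taylor's formula gives $\hat H(w)\ge c\int_{\{w<b_\lambda\}}b_\lambda^{m-2}(b_\lambda-w)^2$, and $b_\lambda^{2-m}$ is integrable on $\{b_\lambda>0\}$.

\begin{proof}[Proof of Theorem \ref{thm.asymptotics}(b)]
\step{Step 1: The global entropy inequality.}
By Lemma \ref{lem.mass}, $\mom(\mu_t)$ is continuous. If $n\ge0$, apply Lemma \ref{lem.smooth} to $R^du(R^\gamma t,Rx)$ and let $R\to\infty$. The powers of $R$ cancel, and
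\begin{equation}\label{eq.globalsmooth}
\int u^{r_0}(t)+\int_t^T\!\!\int u^q\le Ct^{-d(r_0-1)/\gamma}\qquad\text{for a.e.\ }t .
\end{equation}
So in all cases $\int(u^m+|h_m(u)|)$ is locally essentially bounded for $t>0$.

If $\alpha>1/6$, then $m\in\RR$. Use $h=\chi(|x|/R)^4h_m(u)$ and let $R\to\infty$. Then $\int E\to0$ in $L^1_{\rm loc}(0,T)$. For $n\ge0$ this follows from \eqref{eq.globalsmooth} and the moment bound. For $n<0$, H\"older's inequality gives $\int E\le CR^{-4+3d(1-m)}\le C/R$. If $\alpha\le1/6$, use type II with $V=\kappa(1+|x|^2)$ and let $\kappa\to0$. Then $E\le\kappa^2u^m$ and $|h|\le Cu^m$.

In both cases, Lemma \ref{lem.coercive} and Fatou's lemma give $\mathcal D_m(u)\in L^1_{\rm loc}(0,T)$. By \eqref{eq.expand} and dominated convergence, \eqref{eq.entropy} then holds for $h=h_m(u)$. With \eqref{eq.form}, \eqref{eq.Qid} and Lemma \ref{lem.ibp} it reads
\[
\ddt\int h_m(u)\le-\frac\alpha m\int u^{m+n}Q(A),\qquad A=X+(m-1)y\otimes y .
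\]

\step{Step 2: Decay of the relative entropy.}
Let $I=\int u^{2\alpha}\sfb=\frac2\alpha F$ and $N=\int u^m$. The function $u^{2\alpha}\sfe^{1/2}=(u^m\cdot u^{m+n}\sfe)^{1/2}$ is integrable, so Lemma \ref{lem.ibp} gives $\int u^{2\alpha}\sft=-2\alpha I$. Hence
\[
\int u^{2\alpha}\tr A=-mI,\qquad\ddt\mom=-2\int\tr\Sigma=\alpha\delta I .
\]
Expanding $\int u^mQ(u^{m-1}A+\Lambda\II)\ge0$ gives
\[
\int u^{m+n}Q(A)\ge m\delta\Lambda I-\tfrac12d\delta\Lambda^2N .
\]
Now let $w$ be either $v$, or $u$ in self-similar variables:
\[
\tilde v(t)=\Dil{1/R}\,u\big(R^\gamma/(\gamma\lambda)\big),\qquad R=e^{\lambda t},\quad t\in\R .
\]
The dilation adds $\lambda dN/m$ to the derivative of $\int h_m$, and $-2\lambda\mom$ to that of $\mom$. With all quantities evaluated at $w$, and with $\alpha\delta\Lambda^2=2\lambda$, we get
\begin{equation}\label{eq.decay}
\ddt\hat H(w)\le-\frac\lambda\Lambda\Big(I-\frac{2d\Lambda}mN+\Lambda^2\mom\Big)=-\frac\lambda\Lambda J(w)\le-2\lambda\hat H(w).
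\end{equation}
So $e^{2\lambda t}\hat H(w)$ is essentially non-increasing. The same expression for $J$ shows that $\hat F=\frac\alpha2(J+nd\Lambda\hat H)\le CJ$. Integrating \eqref{eq.decay} gives the bound for $\hat F$.

\step{Step 3: The initial time.}
The integral $\int h_m(\tilde v)$ is essentially bounded above: it is negative if $m<1$, and otherwise \eqref{eq.globalsmooth} applies. Since $R^2\mom(\tilde v)\to\mom(\mu_0)$ as $R\to0$, monotonicity yields
\[
R^2\hat H(\tilde v)\le\frac\Lambda2\mom(\mu_0).
\]
With \eqref{eq.lsi} and \eqref{eq.ck}, this is \eqref{eq.rate} for a.e.\ $t$. Lower semicontinuity extends it to all $t$. Finally, \eqref{eq.confine} maps $\BB$ to $\Dil{(1-e^{-\gamma\lambda t})^{1/\gamma}}b_\lambda$, whose $L^1$ distance from $b_\lambda$ is at most $Ce^{-\gamma\lambda t}$. This gives \eqref{eq.rate2} for $t\ge1$, and it is trivial for $t\le1$.
\end{proof}

The proof of \eqref{eq.rate} applies equally to solutions on a finite time interval. Taking $\mu_0=\delta_0$ gives the first part of Corollary \ref{cor.main}. By Theorem \ref{thm.existence}(a), it also shows that $\BB$ is an entropy solution. The second part is Corollary \ref{cor.local}(ii).

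\subsection{Data without moments}
We follow the rescaling method for the porous medium equation \cite{FK,V}. The entropy inequality takes the place of equicontinuity.

\begin{proof}[Proof of Theorem \ref{thm.asymptotics}(a)]
It suffices to treat $u$. Suppose that $\|u(t_j)-\BB(t_j)\|_{L^1}>\eps$ along $t_j\to\infty$. The solutions $u_j(t)=\Dil{t_j^{-1/\gamma}}u(t_jt)$ have unit mass, and their data converge to $\delta_0$. By Theorem \ref{thm.stable} and Corollary \ref{cor.main}, $u_j\to\BB$.

Put $b=\BB(1)$ and choose $R$ with $\int_{|x|>R}b<\eps/4$. If $\alpha>1/6$, let $h$ be of type I, with $r=r_0$ and $\zeta=1$ on $B_R$. Otherwise let $h$ be of type II. The functions
\[
t\mapsto\int h(x,u_j(t))-C\int_{1/2}^t\!\int E(x,u_j)
\]
are essentially non-increasing, and converge in $L^1(\frac12,2)$ to a continuous function. So they converge essentially uniformly near $t=1$. By lower semicontinuity, $\|u_j(t)-b\|_{L^1}>\eps$ on a neighborhood of $t=1$. We can thus choose $t_j'\to1$ such that the probability densities $w_j=u_j(t_j')$ satisfy
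\[
\|w_j-b\|_{L^1}>\eps,\qquad w_j\to b\ \text{ vaguely},\qquad\int h(x,w_j)\to\int h(x,b).
\]
The function $\psi(x,b)$ is continuous, and $h$ has uniformly small tails. Integrate the non-negative function
\[
h(x,w_j)-h(x,b)-\psi(x,b)(w_j-b)
\]
against $\chi(|x|/R')$, and let first $j\to\infty$ and then $R'\to\infty$. This shows that it tends to zero in $L^1(B_R)$. By strict convexity, $w_j\to b$ in measure on $B_R$. Hence $\limsup\|w_j-b\|_{L^1}=2\limsup\int(b-w_j)_+\le\eps/2$, a contradiction.
\end{proof}

\section{Optimality of the Growth Conditions}\label{sct.sharp}

\subsection{The degenerate case}

\begin{proof}[Proof of Theorem \ref{thm.sharp} for $\alpha>1/2$]
By \eqref{eq.scaling} we may take $K=1$. Let $e$ be a unit vector, and choose $C_0$ such that $\BB(t)>0$ on $B_2$ for $t\ge C_0$. The solutions $u_j=j^{4/n}\BB(t,x/j-e)$ have the data $j^{\gamma/n}\delta_{je}$. They prove (a).

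For (b), let $R_j=j!$ and $\mu_0=\sum_jR_j^{\gamma/n}\delta_{R_je}$, so that $\ell(\mu_0)=1$. Suppose that a solution $u$ satisfies \eqref{eq.class}, and fix $T'\in(C_0,T)$. The solutions $R_j^{-4/n}u(t,R_jx)$ have data converging vaguely to $\delta_e$. By Theorem \ref{thm.stable}, a subsequence converges to an entropy solution $\tilde\mu$ with datum $\delta_e$ such that, for some $N$,
\begin{equation}\label{eq.allR}
\tilde\mu_t(B_R)\le NR^{d+4/n}\qquad\text{for all }R>0,\ t\le T' .
\end{equation}
Apply Corollary \ref{cor.local}(ii) with $|x|$ large and $R=|x|/4$. By \eqref{eq.allR}, compact support persists for a time $cN^{-n}$, and so by iteration up to $T'$. Thus $\tilde\mu$ has finite mass, and $\tilde\mu_t=\BB(t,\cdot-e)$ by Corollary \ref{cor.main}. For $t>C_0$ this density is positive at the origin. That contradicts \eqref{eq.allR} as $R\to0$.
\end{proof}

\subsection{Modulated waves for the DLSS equation}

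\begin{proof}[Proof of Theorem \ref{thm.sharp} for $\alpha=1/2$]
For positive functions of $x_1$ alone the equation reads $\partial_tu=-\frac12\partial_1^2(u\,\partial_1^2\log u)$. We look for a solution
\[
u=\exp\big(\omega t+kx_1+f(x_1+ct)\big)
\]
with $f$ of period $2\pi$. The condition is
\begin{equation}\label{eq.wave}
2\omega+2cf'+f''''+2(k+f')f'''+(f'')^2+(k+f')^2f''=0 .
\end{equation}
At $f=0$ and $k=c=1$, the linearization $\mathsf L$ in $f$ has the symbol $(j^2-1)(j^2-2\mathrm ij)$ on $e^{\mathrm ijx}$. It vanishes only for $j=0,\pm1$.

Put $f=\eps(\cos x+g)$ and $\omega=\eps\tilde\omega$, where $g\in W^{4,2}(\R/2\pi\mathbf Z)$ is orthogonal to $1$, $\cos$ and $\sin$. After division by $\eps$, the left-hand side of \eqref{eq.wave} is a smooth map of $(\eps;g,\tilde\omega,k,c)$ into $L^2$, which vanishes at $(0;0,0,1,1)$. There its derivative in the last four variables is
\[
(\dot g,\dot\omega,\dot k,\dot c)\mapsto\mathsf L\dot g+2\dot\omega+2\dot k(\sin x-\cos x)-2\dot c\sin x ,
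\]
an isomorphism. The implicit function theorem gives a non-constant solution $f$ with $k>0$, and $f$ is smooth by \eqref{eq.wave}. Integration over a period gives $4\pi\omega=\int_0^{2\pi}(f'')^2>0$.

Now let $u_j=e^{-\omega j^4T_1}u(j^4t,jx)$. These are smooth positive solutions, and $u_j(t)\to\infty$ locally uniformly for $t>T_1$. By Young's inequality,
\[
u_j(0,x)\le C\exp\big(kj|x|-\omega j^4T_1\big)\le C\exp\big(C_1T_1^{-1/3}|x|^{4/3}-\tfrac12\omega j^4T_1\big).
\]
Take $T_1=(2C_1/K)^3$. Then the data tend to zero locally uniformly, and for large $j$ they satisfy $\mu_0^j(B_R)\le e^{KR^{4/3}}$ for all $R\ge1$.
\end{proof}

\end{document}
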